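\documentclass[a4paper,12pt,notitlepage]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\bsa}{\boldsymbol{\alpha}}
\newcommand{\bsd}{\boldsymbol{d}}
\newcommand{\bsh}{\boldsymbol{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Niederreiter--Kronecker sequences]{Polynomial lower bounds and sharp metric exponents for the star discrepancy of Niederreiter--Kronecker sequences}
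\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study hybrids of a Kronecker sequence and a digital sequence over $\bF_p$ with arbitrary generating matrices. As soon as the digital part has two coordinates, $ND_N^*$ infinitely often exceeds a fixed power of $N$. We prove this for every algebraic and almost every Kronecker parameter, and for every parameter if one generating matrix is the identity or if the Kronecker part has large dimension. For digital $(t,s)$-sequences with $s\geq2$ the possible exceptions lie in an explicit set of Hausdorff dimension zero. We also determine the almost sure discrepancy exponent of every such hybrid and characterize the matrices for which it vanishes. For binary $(t,s)$-sequences this exponent is at most $0.403\ldots$, which is sharp, and it is at least $0.34$ in high dimension. The main tool is a lower bound for sums of lacunary trigonometric products over a linear code.
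\end{abstract}

\maketitle

\section{Introduction and statement of the results}

This paper is concerned with \emph{Niederreiter--Kronecker sequences}, that is, with hybrid sequences of the form
$$
z_n=\big(x_n,\{n\alpha_1\},\ldots,\{n\alpha_r\}\big)\in[0,1)^{s+r},\qquad n\geq0,
$$
where $r,s\geq1$, $\bsa=(\alpha_1,\ldots,\alpha_r)\in\bR^r$, and $(x_n)_{n\geq0}$ is an $s$-dimensional \emph{digital sequence} over a prime field $\bF_p=\{0,\ldots,p-1\}$.

A digital sequence is determined by \emph{generating matrices} $C_1,\ldots,C_s\in\bF_p^{\bN_0\times\bN_0}$. If $n=n_0+n_1p+\cdots$ and $C_i(n_0,n_1,\ldots)^\top=(y_0,y_1,\ldots)^\top$, then the $i$th coordinate of $x_n$ is $y_0/p+y_1/p^2+\cdots$. As usual, we assume that infinitely many $y_j$ differ from $p-1$. The identity matrix produces the van der Corput sequence.

We identify the integers $0\leq n<p^m$ with their digit vectors in $\bF_p^m$. For $\bsd\in\bN_0^s$ we write $|\bsd|=d_1+\cdots+d_s$. Let $V_{\bsd,m}\subseteq\bF_p^m$ be the span of the first $d_i$ rows of $C_i$, $1\leq i\leq s$, truncated to length $m$, and let $W_{\bsd,m}=V_{\bsd,m}^\perp$. One speaks of a \emph{digital $(t,s)$-sequence} if $\dim V_{\bsd,m}=|\bsd|$ whenever $|\bsd|\leq m-t$. The sequences of Sobol', Faure and Niederreiter are examples; see \cite{DP,Nie}.

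The quality of distribution is measured by the \emph{star discrepancy} $D_N^*$. We abbreviate
$$
\Delta(N)=ND_N^*(z_n)=\sup_{B}\big|\#\{0\leq n<N:z_n\in B\}-N\operatorname{vol}(B)\big|,
$$
where $B$ runs over the boxes in $[0,1)^{s+r}$ anchored at the origin. Throughout, $\|x\|$ is the distance from $x$ to the nearest integer, $e(x)=e^{2\pi\rmi x}$, and $\log$ is the natural logarithm. Both $X\ll Y$ and $Y\gg X$ mean $X=O(Y)$.

If $(x_n)$ is replaced by a Halton sequence, the hybrid is almost as well distributed as its components. In that case $\Delta(N)\ll(\log N)^{s+r+\eps}$ for almost all $\bsa$ \cite{LarHK}, and $\Delta(N)\ll N^\eps$ if $r=1$ and $\alpha_1$ is an algebraic irrational \cite{DHL}. It is natural to ask which digital sequences can take the place of the Halton sequence here. Our first result shows that no digital sequence of dimension two or more can.

\begin{theorem}\label{thm:general}
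Let $s\geq2$ and let $C_1,\ldots,C_s$ be arbitrary. Assume one of the following.
\begin{enumerate}[\rm(a)]
\item Some coordinate $\alpha$ of $\bsa$ is algebraic, or satisfies
\begin{equation}\label{eqn:ridout}
\lim_{j\to\infty}j^{-1}\log\|qp^j\alpha\|=0\qquad\text{for every }q\in\bN.
\end{equation}
\item One of the matrices $C_i$ is the identity, and $\bsa$ is arbitrary.
\item We have $r\geq r_0(p)$, a constant depending only on $p$, and $\bsa$ is arbitrary.
\end{enumerate}
Then, for all sufficiently large $M$,
$$
\max_{N\leq M}ND_N^*(z_n)\geq M^{1/(600\log p)}.
$$
\end{theorem}

Condition \eqref{eqn:ridout} holds for almost all $\alpha$ by the Borel--Cantelli lemma, and for every algebraic irrational by Ridout's theorem \cite{Rid}. Case (b) includes the standard Sobol', Faure and Niederreiter sequences in prime bases.

For $(t,s)$-sequences much less than \eqref{eqn:ridout} is needed. We call $\alpha$ \emph{$p$-lacunary} if there is a $q\in\bN$ with the following property: for every $\delta>0$ there is a $\rho>0$ such that
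$$
\#\{0\leq j<m:\|qp^j\alpha\|>p^{-\rho m}\}\leq\delta m\qquad\text{for all large }m.
$$
In words, nearly all digits of $q\alpha$ lie in runs of the digit $0$ or $p-1$ whose length is comparable to their position.

\begin{theorem}\label{thm:lacunary}
Let $(x_n)$ be a digital $(t,s)$-sequence over $\bF_p$ with $s\geq2$. If $ND_N^*(z_n)\ll_\eps N^\eps$ for all $\eps>0$, then every coordinate of $\bsa$ is $p$-lacunary. The $p$-lacunary numbers form a set of Hausdorff dimension zero.
\end{theorem}

From the metric point of view we obtain a complete answer, including the case $s=1$. For a subspace $W\subseteq\bF_p^m$ put
$$
F_W(\xi)=\max_{\sigma\in\bF_p^m}\Big|\sum_{n\in\sigma+W}e(n\xi)\Big|,
$$
where the coset is formed in $\bF_p^m$ and its elements are then read as integers. Further, let
$$
\Lambda_m=\max_{\bsd}\int_0^1F_{W_{\bsd,m}}(\xi)\rmd\xi,\qquad
\tau=\limsup_{N\to\infty}\frac{\log(ND_N^*(x_n))}{\log N}.
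$$
We call a matrix $(c_{ij})$ \emph{asymptotically lower triangular} if, for every $\eps>0$, the set of those $j$ for which $c_{ij}\neq0$ for some $i<(1-\eps)j$ has density zero.

\begin{theorem}\label{thm:metric}
For arbitrary generating matrices, every $r\geq1$ and almost all $\bsa\in\bR^r$ we have
\begin{equation}\label{eqn:chi}
\limsup_{N\to\infty}\frac{\log(ND_N^*(z_n))}{\log N}
=\chi:=\max\Big\{\tau,\ \limsup_{m\to\infty}\frac{\log\Lambda_m}{m\log p}\Big\}.
\end{equation}
Moreover, $\chi=0$ if and only if $s=1$, $\tau=0$ and $C_1$ is asymptotically lower triangular.
\end{theorem}

Nonsingular lower triangular matrices generate the linearly scrambled van der Corput sequences. In an asymptotic sense, then, these are the only digital sequences which combine well with a typical Kronecker sequence.

In base $2$ we can locate $\chi$ rather precisely. Fouvry and Mauduit \cite{FM} proved that
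\begin{equation}\label{eqn:FM}
\int_0^1\prod_{j=0}^{m-1}|2\sin(\pi2^j\xi)|\rmd\xi\sim c\,2^{\kappa m}
\end{equation}
with constants $c,\kappa>0$, and $0.4033<\kappa<0.4035$ by \cite{AHL}. We also put
$$
\kappa_0=\int_0^1\log_2\big(|\cos\pi\xi|+|\sin\pi\xi|\big)\rmd\xi=0.341\ldots.
$$

\begin{theorem}\label{thm:binary}
Let $(x_n)$ be a digital $(t,s)$-sequence over $\bF_2$.
\begin{enumerate}[\rm(a)]
\item We have $\chi\leq\kappa$. Equality holds if some $C_i$ has a row consisting of ones, as is the case for the standard Sobol' sequence with $s\geq2$.
\item If all rows of the $C_i$ have finitely many non-zero entries, then there is an upper triangular matrix $U$ such that $C_1U,\ldots,C_sU$ generate a $(t,s)$-sequence with finite rows and with $\chi=\kappa$.
\item For every $\eps>0$ there is an $s_0$, depending only on $\eps$, such that $\chi\geq\kappa_0-\eps$ whenever $s\geq s_0$.
\end{enumerate}
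\end{theorem}

\begin{remark}
Criteria for the uniform distribution of Niederreiter--Kronecker sequences, together with a first discrepancy result, are due to Hofer and Kritzer \cite{HK}. Larcher \cite[Section~3]{LarOpen} asked for essentially sharp metric bounds in two cases: for generating matrices with finite rows, and for the binary identity matrix with its first row replaced by ones. The second case leads to the evil Kronecker sequences, for which Aistleitner, Hofer and Larcher \cite{AHL} found the exponent $\kappa$. The lower bound in Theorem~\ref{thm:binary}(a) is essentially theirs. Hofer and Puchhammer \cite{HP} extended the analysis to periodic first rows $(10\ldots0\,10\ldots0\ldots)$. Theorems~\ref{thm:metric} and~\ref{thm:binary} answer Larcher's first question up to a factor $N^\eps$, and they do not require finite rows.
\end{remark}

The lower bounds rest on estimates for the \emph{lacunary trigonometric products}
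\begin{equation}\label{eqn:P}
P_\gamma(\xi)=\sum_{n=0}^{p^m-1}e\Big(\frac{\gamma\cdot n}{p}+n\xi\Big)=\prod_{j=0}^{m-1}D\Big(p^j\xi+\frac{\gamma_j}{p}\Big),\qquad D(x)=\sum_{a=0}^{p-1}e(ax),
\end{equation}
where $\gamma\in\bF_p^m$ and $\gamma\cdot n=\sum_j\gamma_jn_j$. In \cite{AHL,HP} a single periodic $\gamma$ and its shifts are relevant. Here $\gamma$ ranges over an unknown linear code, and $\xi$ is a multiple of a fixed number whose digits are also unknown.

An \emph{information set} of a space of vectors is a set $I$ of coordinates such that the projection of the space to $\bF_p^I$ is bijective. The following proposition says that two distant information sets force a large exponential sum.

\begin{proposition}\label{prop:main}
Let $\eta>0$ and $t\in\bN_0$. There are integers $Q$ and $L_0$, depending only on $p,\eta,t$, with the following property. Let $W\subseteq\bF_p^m$ be a subspace and let $S\subseteq\{0,\ldots,m-1\}$ consist of $L\geq L_0$ consecutive integers. Suppose that at most $p^t$ vectors of $W$ vanish on $S$, and that the projection $W_S$ of $W$ to $S$ has information sets $I_0,I_1$ with $|I_1\setminus I_0|=k$. If $\alpha\in\bR$ and $A\geq1$ satisfy
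\begin{equation}\label{eqn:nonres}
\|qp^j\alpha\|\geq1/A\qquad\text{for all }1\leq q\leq Q,\ j\in S,
\end{equation}
then there is an integer $1\leq h\leq Ae^{\eta L}$ with
$$
F_W(h\alpha)\geq\exp(k/64-\eta L).
$$
\end{proposition}

The paper is organized as follows. Section~\ref{sec:general} relates the discrepancy to the functions $F_W$, shows that two digital coordinates always produce distant information sets, and proves \eqref{eqn:chi}. Section~\ref{sec:trig} contains the proof of Proposition~\ref{prop:main} and estimates for the $L^1$ norms of the products \eqref{eqn:P}. The theorems are proved in Section~\ref{sec:proofs}.

\begin{remark}
Our results do not cover all parameters for all matrices. For $(t,s)$-sequences with $s\geq2$, the case left open is that $r<r_0(p)$, no $C_i$ is the identity, and all $\alpha_i$ are $p$-lacunary and transcendental. The number $\sum_k4^{-2^k}$ used in \cite{HP} is of this kind for $p=2$. We have made no attempt to optimize the constant $600$.
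\end{remark}

\section{General discrepancy bounds and auxiliary results}
\label{sec:general}

The cosets of $W_{\bsd,m}$ are exactly the non-empty sets $\{n<p^m:x_n\in E\}$, where $E$ is an elementary interval $\prod_i[a_ip^{-d_i},(a_i+1)p^{-d_i})$. We say that $T\in\bN_0$ is \emph{admissible up to $m$} if
\begin{equation}\label{eqn:dim}
b-|\bsd|\leq\dim W_{\bsd,b}\leq\max\{b-|\bsd|,T\}\qquad\text{for all $\bsd$ and all }0\leq b\leq m.
\end{equation}
The first inequality always holds. For a $(t,s)$-sequence, $T=t$ is admissible up to every $m$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[\rm(a)]
\item If $p^T>2^s\max_{N\leq p^m}ND_N^*(x_n)$, then $T$ is admissible up to $m$.
\item For every box $B\subseteq[0,1)^s$, every coordinate $\alpha$ of $\bsa$ and all $h,N\in\bN$,
$$
\Big|\sum_{n<N,\ x_n\in B}e(nh\alpha)\Big|\leq2^{s+3}h\,\Delta(N).
$$
In particular, $F_{W_{\bsd,m}}(h\alpha)\leq2^{s+3}h\,\Delta(p^m)$.
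\end{enumerate}
\end{lemma}

\begin{proof}
Counting the points in an elementary interval gives
$$|W_{\bsd,b}|<p^{b-|\bsd|}+p^T\leq2p^{\max\{b-|\bsd|,T\}},$$
which proves (a). For (b) let
$$
R(y)=\#\{n<N:x_n\in B,\ \{n\alpha\}<y\}-Ny\operatorname{vol}(B).
$$
Then $|R(y)|\leq2^s\Delta(N)$ by inclusion and exclusion, and the sum in question equals $R(1)-2\pi\rmi h\int_0^1R(y)e(hy)\rmd y$.
\end{proof}

The hypothesis $s\geq2$ enters only through the next lemma. By the \emph{rank} of a space on a set of coordinates we mean the dimension of its projection to that set.

\begin{lemma}\label{lem:twosets}
Let $s\geq2$, let $T$ be admissible up to $b$, let $L$ be even with $2T\leq L\leq b$, and put $S=\{b-L,\ldots,b-1\}$. There is a $\bsd$ such that $W=W_{\bsd,b}$ has the following properties. At most $p^T$ of its vectors vanish on $S$, and $W_S$ has information sets $I_0,I_1$ with
$$|I_1\setminus I_0|\geq L/4-2T.$$
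\end{lemma}

\begin{proof}
Write $L=2u$ and $a=b-L$, and let $S'$ and $S''$ be the lower and the upper half of $S$. Consider
$$
W^{(1)}=W_{(a+u,0,0,\ldots,0),b},\qquad W^{(2)}=W_{(a,u,0,\ldots,0),b}.
$$
By \eqref{eqn:dim} both spaces have dimension $u$, and their intersection $W_{(a+u,u,0,\ldots,0),b}$ has dimension at most $T$. The vectors of $W^{(1)}+W^{(2)}$ which vanish on $S$ lie in $W_{(a,0,\ldots,0),a}$, which also has dimension at most $T$. Hence $W^{(1)}+W^{(2)}$ has rank at least $2u-2T$ on $S$, and therefore rank at least $u-2T$ on $S'$. So one of the two spaces, say $W=W_{\bsd,b}$, has rank at least $u/2-T$ on $S'$. Consequently $W_S$ has an information set $I_1$ with $|I_1\cap S'|\geq u/2-T$.

The vectors of $W$ which vanish on $S''$ form the space $W_{\bsd,a+u}$, of dimension at most $T$. Thus $W_S$ also has an information set $I_0$ with $|I_0\cap S''|\geq u-T$. As $|I_0|\leq u$, we get $|I_0\cap S'|\leq T$, and the claim follows.
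\end{proof}

The lower bound in the next proposition uses the passage from $L^1$ norms to metric discrepancy bounds introduced in \cite{AHL,AL}. We need it for a maximum of exponential sums, so we include a proof.

\begin{proposition}\label{prop:metric}
Formula \eqref{eqn:chi} holds for almost all $\bsa\in\bR^r$.
\end{proposition}

\begin{proof}
We begin with the upper bound. By Lemma~\ref{lem:basic}(a) some $T\leq(\tau+o(1))m$ is admissible up to $m$. Let $N\leq p^m$ and consider an anchored box $B\times B'$ with $B\subseteq[0,1)^s$. At the cost of an error $O(1)$ we may assume that the corner of $B$ lies in $p^{-m}\bZ^s$. Then $B$ is a disjoint union of $O(m^s)$ elementary intervals with all $d_i\leq m$. Likewise, $[0,N)$ is a disjoint union of $O(m)$ blocks $[lp^b,(l+1)p^b)$ with $b\leq m$.

Fix one block and one elementary interval $E$. If $|\bsd|>b-T$, then both the actual and the expected number of points in $E\times B'$ are at most $p^T$. Otherwise, the indices in the block with $x_n\in E$ form an integer translate of a coset of $W_{\bsd,b}$, and there are exactly $p^{b-|\bsd|}$ of them. We apply the Erd\H{o}s--Tur\'an--Koksma inequality \cite{DT} to the corresponding points $\{n\bsa\}$. This yields
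$$
\max_{N\leq p^m}\Delta(N)\ll m^{s+1}\Bigg(p^T+\sum_{b\leq m}\ \sum_{|\bsd|\leq b}\ \sum_{0<\|\bsh\|_\infty\leq p^m}\frac{F_{W_{\bsd,b}}(\bsh\cdot\bsa)}{\prod_i\max\{1,|h_i|\}}\Bigg).
$$
The integral of the right-hand side over $[0,1]^r$ is $\ll m^{2s+r+2}(p^T+\max_{b\leq m}\Lambda_b)$. Markov's inequality and the Borel--Cantelli lemma give the upper bound in \eqref{eqn:chi}.

For the lower bound, note first that $\Delta(N)\geq ND_N^*(x_n)$. Now fix $0<\eps<1/2$, put $N=p^m$, and choose $F=F_{W_{\bsd,m}}$ with $\|F\|_1=\Lambda_m$. We have $\Lambda_m\geq1$ and $F\leq N$. By dyadic decomposition there is a $y\in[1/2,N]$ such that the measure $\mu$ of $\Omega=\{F\geq y\}$ satisfies $y\mu\gg\Lambda_m/m$. Put $H=\lceil N^\eps/\mu\rceil\ll N^2$ and $g=\one_\Omega-\mu$.

The set $\Omega$ is a union of $O(N^2)$ arcs, so $|\hat g(l)|\ll N^2/|l|$. The part $g_1$ of the Fourier series of $g$ with $|l|\leq N^{10}$ therefore satisfies $\|g-g_1\|_2\ll N^{-3}$. The Cauchy--Schwarz inequality and the divisor bound give
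$$
\int_0^1\Big|\sum_{h\leq H}g_1(h\alpha)\Big|^2\rmd\alpha=\sum_{l\neq0}\Big|\sum_{h\mid l,\ h\leq H}\hat g_1(l/h)\Big|^2\ll N^{\eps/2}H\mu .
$$
Since $H\|g-g_1\|_2\ll1$, the same bound holds for $g$. By Chebyshev's inequality, the set of $\alpha$ with $h\alpha\notin\Omega$ for all $1\leq h\leq H$ has measure $\ll N^{-\eps/2}$. This is summable over $m$. For almost all $\bsa$ and all large $m$, Lemma~\ref{lem:basic}(b) now shows that
$$
\Delta(p^m)\gg y/H\gg p^{-\eps m}\Lambda_m/m .
$$
As $\eps$ is arbitrary, the proof is complete.
\end{proof}

\section{General and metric estimates for lacunary trigonometric products}
\label{sec:trig}

Let $W\subseteq\bF_p^m$ be a subspace and $V=W^\perp$. Orthogonality of characters gives
$$
\sum_{n\in\sigma+W}e(n\xi)=\frac1{|V|}\sum_{\gamma\in V}e\Big(-\frac{\gamma\cdot\sigma}{p}\Big)P_\gamma(\xi).
$$
Taking the mean square over $\sigma$, we obtain
\begin{equation}\label{eqn:parseval}
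F_W(\xi)^2\geq\frac1{|V|^2}\sum_{\gamma\in V}|P_\gamma(\xi)|^2 .
\end{equation}
In particular,
\begin{equation}\label{eqn:sandwich}
\frac1{|V|}\max_{\gamma\in V}\|P_\gamma\|_1\leq\|F_W\|_1\leq\max_{\gamma\in V}\|P_\gamma\|_1 .
\end{equation}

The idea of the proof of Proposition~\ref{prop:main} is the following. Every information set turns the right-hand side of \eqref{eqn:parseval} into an expectation. We take $\xi=h\alpha$ with a random $h$ and apply Jensen's inequality. Many terms then appear which we cannot evaluate, but they are all non-negative if the law of $h$ is positive definite. With a single information set this only gives $F_W\geq e^{-o(L)}$. The exponential gain comes from averaging over exponentially many information sets.

These sets are supplied by the \emph{swap rounding} procedure of Chekuri, Vondr\'ak and Zenklusen \cite{CVZ}. We recall the argument in the form that we need.

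\begin{lemma}\label{lem:swap}
Let $I_0,I_1\subseteq S$ be information sets of $W_S$ with $|I_1\setminus I_0|=k$, and put $\omega_j=\frac12(\one_{I_0}(j)+\one_{I_1}(j))$. There is a random information set $I$ of $W_S$ with $\bP(j\in I)=\omega_j$ and
$$
\bE\exp\Big(\sum_{j\in S}c_j(\one_I(j)-\omega_j)\Big)\leq e^{k/32}\qquad\text{for all real $c_j$ with }|c_j|\leq\tfrac14 .
$$
\end{lemma}

\begin{proof}
Regard the coordinates as linear forms on $W_S$, so that information sets are bases of the dual space. Let $i\in I_0\setminus I_1$. Let $a_j$ be the coefficient of $i$ in the expansion of $j\in I_1$ in the basis $I_0$, and let $b_j$ be the coefficient of $j$ in the expansion of $i$ in the basis $I_1$. Then $\sum_{j\in I_1}a_jb_j=1$, so $a_jb_j\neq0$ for some $j$, which necessarily lies in $I_1\setminus I_0$. Both $(I_0\setminus\{i\})\cup\{j\}$ and $(I_1\setminus\{j\})\cup\{i\}$ are bases.

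Toss a fair coin to decide whether $I_0$ is replaced by the former or $I_1$ by the latter. After $k$ such steps the two sets have become a single set $I$. In each step the quantity $\frac12\sum_lc_l(\one_{I_0}(l)+\one_{I_1}(l))$ changes by $\pm(c_j-c_i)/2$, the two signs being equally likely. So it is a martingale, which gives $\bP(j\in I)=\omega_j$. The expectation in the lemma is at most $\cosh(1/4)^k\leq e^{k/32}$.
\end{proof}

A random integer $h$ has the \emph{Fej\'er distribution of order $H$} if it takes each value $l$ with $|l|<H$ with probability $(H-|l|)/H^2$. In this case
\begin{equation}\label{eqn:fejer}
0\leq\bE\,e(h\theta)=\Big|\frac1H\sum_{l=0}^{H-1}e(l\theta)\Big|^2\leq\frac1{(2H\|\theta\|)^2}.
\end{equation}
We put $\varphi(x)=-\log|1-e(x)|$. This function has the Fourier series $\sum_{l\geq1}l^{-1}\cos2\pi lx$.

\begin{lemma}\label{lem:good}
Let $\eta,\delta\in(0,1)$. There are $Q$ and $L_0$, depending only on $p,\eta,\delta$, with the following property. Let $S$ consist of $L\geq L_0$ consecutive non-negative integers, let $\omega_j\in\{0,\frac12,1\}$ for $j\in S$, and assume \eqref{eqn:nonres} with $A\geq1$. If $h$ has the Fej\'er distribution of order $H=\lceil Ae^{\eta L}\rceil$, then with probability at least $1-\delta$ we have
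$$
p^jh\alpha\notin\bZ\ \text{ for all }j\in S\qquad\text{and}\qquad\sum_{j\in S}\omega_j\varphi(p^jh\alpha)\leq\eta L .
$$
\end{lemma}

\begin{proof}
Write $\theta_j=p^j\alpha$. Call an integer $1\leq q\leq L^2$ \emph{resonant} if $\|q\theta_j\|\leq1/H$ for some $j\in S$. Let $\cB$ be the set of all multiples of resonant integers.

We first show that $h\in\cB$ is unlikely. Put $J=\lfloor\eta L/(2\log p)\rfloor$. Choose $S_0\subseteq S$ with $|S_0|\leq L/J+1\ll_{p,\eta}1$ such that for each $j\in S$ there is a $j'\in S_0$ with $0\leq j'-j\leq J$. Every resonant $q$ satisfies
$$\|q\theta_{j'}\|\leq e^{-\eta L/2}/A$$
for some $j'\in S_0$. Suppose that $q,q'\leq L^2$ satisfy this for the same $j'$, with nearest integers $a,a'$. Then $|qa'-q'a|\leq2L^2e^{-\eta L/2}<1$, so $a/q=a'/q'$. The reduced denominator of this fraction satisfies the same inequality as $q$, and hence exceeds $Q$ by \eqref{eqn:nonres}. Therefore
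\begin{equation}\label{eqn:bad}
\bP(h\in\cB)\leq|S_0|(2/Q+1/H).
\end{equation}

Next we claim that
\begin{equation}\label{eqn:smallball}
\bP(h\notin\cB,\ \|h\theta_j\|\leq y)\leq10y\qquad\text{for }j\in S,\ L^{-2}\leq y\leq\tfrac14 .
\end{equation}
Consider the points of the unimodular lattice $\{(l,l\theta_j-a):l,a\in\bZ\}$ in the rectangle $[-H,H]\times[-y,y]$, and note that $Hy\geq1$. If they are not collinear, then by Pick's theorem there are at most $8Hy+2\leq10Hy$ of them. If they are collinear, they are the multiples $l(q,\zeta)$, $|l|\leq l_0$, of a lattice vector with $q\geq1$. For $l_0<Hy$ their number is at most $3Hy$. For $l_0\geq Hy$ we have $q\leq1/y\leq L^2$ and $|\zeta|\leq1/H$, so $q$ is resonant and the event in \eqref{eqn:smallball} is empty. Each value of $h$ has probability at most $1/H$, and the claim follows.

Let $G_0$ be the event that $h\notin\cB$ and $\|h\theta_j\|>L^{-2}$ for all $j\in S$. By \eqref{eqn:bad} and \eqref{eqn:smallball} we have $\bP(G_0)\geq1-\delta/2$ if $Q$ and $L$ are large.

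Fix $y\in(0,\frac14]$ and $\ell\in\bN$, and let $\varphi^*=\min\{\varphi,\varphi(y)\}$. This is a continuous function, and $0\leq\varphi(x)-\varphi^*(x)\leq\log^+(y/\|x\|)$. Hence $\|\varphi-\varphi^*\|_1\leq2y$, and \eqref{eqn:smallball} gives
$$
\bE\big[\one_{G_0}(\varphi-\varphi^*)(h\theta_j)\big]\leq\int_{L^{-2}}^y10v\,\frac{\mathrm{d}v}{v}\leq10y .
$$
Cut $S$ into blocks of length $\ell$, padding the last block with weights $0$. For the block starting at $j$ put $\Phi(x)=\sum_{i=0}^{\ell-1}\omega_{j+i}\varphi^*(p^ix)$. Since $\int_0^1\varphi(x)\varphi(p^ix)\rmd x=\pi^2/(12p^i)$, we have $\|\Phi\|_1\leq\sqrt{3\ell}+2y\ell$.

At most $3^\ell$ functions $|\Phi|$ occur. If $Q$ is large in terms of $y$ and $\ell$, each of them is uniformly within $1/3$ of a fixed trigonometric polynomial of degree at most $Q$. By \eqref{eqn:nonres} and \eqref{eqn:fejer} we have $|\bE\,e(qh\theta_j)|\leq e^{-2\eta L}$ for $1\leq|q|\leq Q$. Thus $\bE|\Phi(h\theta_j)|\leq\|\Phi\|_1+1$ for large $L$, and
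$$
\bE\Big[\one_{G_0}\Big|\sum_{j\in S}\omega_j\varphi(h\theta_j)\Big|\Big]\leq10yL+\Big(\frac L\ell+1\Big)\big(\sqrt{3\ell}+2y\ell+1\big).
$$
We choose first $y$ and $\ell$, then $Q$, and finally $L_0$, so that the right-hand side is at most $\eta\delta L/2$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We may assume $\eta<1$, and it suffices to obtain the lower bound $\exp(k/64-3\eta L)$. Put $V=W^\perp$ and let $K$ be the space of vectors of $W$ which vanish on $S$, so that $|K|\leq p^t$. Let $I$ and $\omega_j$ be as in Lemma~\ref{lem:swap}. Let $h$ be independent of $I$, with the Fej\'er distribution of order $\lceil Ae^{\eta L}\rceil$. For $\gamma\in V$ we abbreviate
$$
\theta_j=p^jh\alpha,\qquad u_j=\theta_j+\gamma_j/p,\qquad\nu_{h,I}(\gamma)=\prod_{j\notin I}\frac{|D(u_j)|^2}{p^2},
$$
where the product runs over all $0\leq j<m$ outside $I$.

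\emph{Step 1: a positive definite measure.} For $a\in\bF_p$ we have
$$
\psi_a(\theta):=\sum_{c\in\bF_p}\frac{|D(\theta+c/p)|^2}{p^2}\,e\Big(\frac{ac}p\Big)=\sum_{\substack{|l|<p\\ l\equiv-a\ (\mathrm{mod}\ p)}}\Big(1-\frac{|l|}p\Big)e(l\theta).
$$
These trigonometric polynomials have non-negative coefficients, and $\psi_0=1$.

Since $W$ projects onto $\bF_p^I$, deleting the coordinates in $I$ is injective on $V$. The image is orthogonal to $K$ and has dimension $m-|I|-\dim K$, so it is the full orthogonal complement of $K$ in the remaining coordinates. For every $v\in\bF_p^m$ which vanishes on $I$ it follows that
\begin{equation}\label{eqn:char}
\sum_{\gamma\in V}\nu_{h,I}(\gamma)\,e\Big(\frac{v\cdot\gamma}p\Big)=\frac1{|K|}\sum_{w\in K}\prod_{j=0}^{m-1}\psi_{v_j+w_j}(\theta_j).
\end{equation}
Taking $v=0$, we see that the total mass $Z(h)$ of $\nu_{h,I}$ does not depend on $I$ and is at most $1$. By \eqref{eqn:fejer} every term on the right has non-negative mean over $h$. The term $w=0$ therefore gives $Z:=\bE Z(h)\geq1/|K|$.

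Define a probability measure on the triples $(h,I,\gamma)$ by
$$
\widetilde\bP(h,I,\gamma)=Z^{-1}\,\bP(h)\,\bP(I)\,\nu_{h,I}(\gamma),
$$
and write $\widetilde\bE$ for the corresponding expectation. Under $\widetilde\bP$ the variables $h$ and $I$ are still independent, the law of $I$ is unchanged, and
\begin{equation}\label{eqn:density}
\widetilde\bP(h)\leq p^t\,\bP(h).
\end{equation}
Every $v\in\bF_p^m$ can be made to vanish on $I$ by adding an element of $W$, and this does not affect $v\cdot\gamma$. Hence \eqref{eqn:char} and \eqref{eqn:fejer} imply
\begin{equation}\label{eqn:positive}
\widetilde\bE\big[\cos2\pi lu_j\mid I\big]\geq0\qquad\text{for all }l\in\bZ\text{ and all }j.
\end{equation}
For $j\in S\setminus I$ we can say more. Let $v$ be the $j$th unit vector. As $K$ vanishes at $j$, the right-hand side of \eqref{eqn:char} equals $\psi_1(\theta_j)Z(h)$. Since $e(\theta)\psi_1(\theta)=1-\frac1p+\frac1pe(p\theta)$, the same positivity gives
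\begin{equation}\label{eqn:half}
\widetilde\bE\big[\cos2\pi u_j\mid I\big]\geq1-\frac1p\geq\frac12\qquad\text{for }j\in S\setminus I .
\end{equation}

\emph{Step 2: averaging over information sets.} Put
$$
Y=-\frac14\sum_{j\in S}(\one_I(j)-\omega_j)\cos2\pi u_j-\frac k{32}.
$$
For fixed $h$ and $\gamma$, the mean of $e^Y$ over $I$ is at most $1$ by Lemma~\ref{lem:swap}. Moreover, for each value of $I$,
$$
\frac{|P_\gamma(h\alpha)|^2}{|V|^2}=|K|^2\,\nu_{h,I}(\gamma)\prod_{j\in I}|D(u_j)|^2,
$$
and the left-hand side does not depend on $I$. We multiply by $e^Y$, average over $I$ and sum over $\gamma$. Using \eqref{eqn:parseval} and $|K|^2Z\geq1$, we get for every set $G$ of values of $h$
\begin{equation}\label{eqn:tilt}
\bE\big[\one_GF_W(h\alpha)^2\big]\geq\widetilde\bE\Big[\one_G\,e^Y\prod_{j\in I}|D(u_j)|^2\Big].
\end{equation}

\emph{Step 3: the gain.} Let $\rho=e^{-\eta}$ and
$$\varphi_\rho(x)=-\log|1-\rho e(x)|=\sum_{l\geq1}\frac{\rho^l}{l}\cos2\pi lx.$$
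From $|1-\rho e(x)|^2\geq\rho|1-e(x)|^2$ we obtain $2\varphi\geq2\varphi_\rho-\eta$. If $p\theta_j\notin\bZ$, then $\log|D(u_j)|=\varphi(u_j)-\varphi(p\theta_j)$. When this holds for all $j\in S$, we have
\begin{equation}\label{eqn:X}
e^Y\prod_{j\in I}|D(u_j)|^2\geq\exp\Big(X-\eta L-2\sum_{j\in I}\varphi(p\theta_j)\Big),\qquad X:=Y+2\sum_{j\in I}\varphi_\rho(u_j).
\end{equation}
Note that $|X|\leq c_\eta L$, where $c_\eta\geq1$ depends only on $\eta$.

We estimate $\widetilde\bE X$ one index at a time. Indices with $\omega_j=0$ contribute nothing, and those with $\omega_j=1$ contribute a non-negative amount by \eqref{eqn:positive}. Let $j$ be one of the $2k$ indices with $\omega_j=\frac12$. If $j\in I$, its contribution is $2\varphi_\rho(u_j)-\frac18\cos2\pi u_j$. This cosine series has non-negative coefficients, so \eqref{eqn:positive} applies again. If $j\notin I$, which has probability $\frac12$, its contribution is $\frac18\cos2\pi u_j$, and \eqref{eqn:half} applies. Altogether,
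\begin{equation}\label{eqn:gain}
\widetilde\bE X\geq2k\cdot\frac12\cdot\frac18\cdot\frac12-\frac k{32}=\frac k{32}.
\end{equation}

\emph{Step 4: conclusion.} Put $\delta_0=\eta/(2c_\eta)\leq\frac12$. We apply Lemma~\ref{lem:good} to $p\alpha$ with $\delta=p^{-t}\delta_0$. This is possible if our $Q$ is $p$ times the one in that lemma. By \eqref{eqn:density} we obtain a set $G$ of non-zero values of $h$ with $\widetilde\bP(G)\geq1-\delta_0$, on which \eqref{eqn:X} holds and $\sum_j\omega_j\varphi(p\theta_j)\leq\eta L$. The independence of $h$ and $I$, and the bound $|X|\leq c_\eta L$, give
$$
\widetilde\bE\Big[\sum_{j\in I}\varphi(p\theta_j)\,\Big|\,G\Big]\leq\eta L,\qquad
\widetilde\bE[X\mid G]\geq\widetilde\bE X-2\delta_0c_\eta L\geq\frac k{32}-\eta L,
$$
where we also used \eqref{eqn:gain}. By \eqref{eqn:tilt}, \eqref{eqn:X} and Jensen's inequality,
$$
\max_{h\in G}F_W(h\alpha)^2\geq\tfrac12\exp(k/32-4\eta L).
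$$
Since $F_W$ is even and $1\leq|h|\leq Ae^{\eta L}$ on $G$, the proposition follows.
\end{proof}

We turn to $L^1$ norms. Part (b) of the next lemma is of a familiar type; for $p=2$ see Bourgain \cite[Section~1]{Bou}.

\begin{lemma}\label{lem:L1}
There are constants $c_1\geq1$ and $c_2>0$, depending only on $p$, such that the following holds.
\begin{enumerate}[\rm(a)]
\item Let $\ell\geq1$, let $R(\xi)=\sum_{n=0}^{p^\ell-1}a_ne(n\xi)$, let $g$ be integrable with period $1$, and put $f(\xi)=R(\xi)g(p^\ell\xi)$. Then
$$
\|f\|_1\geq|a_0|\,\|g\|_1\qquad\text{and}\qquad\|f\|_1\geq\frac{\|R\|_1\|g\|_1}{c_1\ell}.
$$
If all $a_n=1$, then $\|f\|_1\leq c_1\ell\,\|g\|_1$.
\item If $\gamma\in\bF_p^m$ has $w$ non-zero entries, then $\|P_\gamma\|_1\geq p^{c_2(w-1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $\xi_l=(x+l)/p^\ell$ we have
$$
\|f\|_1=\int_0^1|g(x)|\ p^{-\ell}\sum_{l=0}^{p^\ell-1}|R(\xi_l)|\rmd x .
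$$
Let $R_0$ be the polynomial with all $a_n=1$. Both $\|R_0\|_1$ and $p^{-\ell}\sum_l|R_0(\xi_l)|$ are $O(\ell)$, uniformly in $x$. Part (a) follows from this and from the identities
$$a_0=p^{-\ell}\sum_lR(\xi_l),\qquad R(\xi)=p^{-\ell}\sum_lR(\xi_l)R_0(\xi-\xi_l).$$

For (b), let $a,c\in\bF_p$ with $c\neq0$. The numbers $x+a/p$ and $px+c/p$ are never both integers. By compactness, $|D(x+a/p)D(px+c/p)|\leq p^{2-2c_2}$ for some $c_2>0$. There are at least $(w-1)/2$ disjoint pairs $(j-1,j)$ with $j\geq1$ and $\gamma_j\neq0$. Hence $\|P_\gamma\|_\infty\leq p^{m-c_2(w-1)}$, and it remains to use $p^m=\|P_\gamma\|_2^2\leq\|P_\gamma\|_1\|P_\gamma\|_\infty$.
\end{proof}

For $p=2$ a uniform bound $\|P_\gamma\|_1\ll2^{(1/2-c)m}$ is contained in \cite{Bou}. We now show that the Thue--Morse product in \eqref{eqn:FM} is exactly extremal. The transfer operator and the use of its shape-preserving properties go back to \cite{FM}; see also \cite{AHL,HP}.

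\begin{proposition}\label{prop:binary}
Let $p=2$ and $m\geq1$. Then
$$
\max_{\gamma\in\bF_2^m}\|P_\gamma\|_1=\|P_{(1,\ldots,1)}\|_1\qquad\text{and}\qquad
2^{-m}\sum_{\gamma\in\bF_2^m}\log_2\|P_\gamma\|_1\geq\kappa_0m .
$$
\end{proposition}

\begin{proof}
Define positive operators on functions on $[0,1]$ by
\begin{align*}
\cL_0f(x)&=\cos\tfrac{\pi x}2\,f\big(\tfrac x2\big)+\sin\tfrac{\pi x}2\,f\big(\tfrac{x+1}2\big),\\
\cL_1f(x)&=\sin\tfrac{\pi x}2\,f\big(\tfrac x2\big)+\cos\tfrac{\pi x}2\,f\big(\tfrac{x+1}2\big).
\end{align*}
Repeated substitution shows that $\|P_\gamma\|_1=\int_0^1\cL_{\gamma_{m-1}}\cdots\cL_{\gamma_0}1\rmd x$. For $g_v(x)=\cos(\pi v(x-\frac12))$ the addition formulas give
$$
\cL_1g_v=\cos\tfrac{\pi(1+v)}4\;g_{(1+v)/2}+\cos\tfrac{\pi(1-v)}4\;g_{(1-v)/2}.
$$
Hence $f_i=\cL_1^i1$ is a non-negative combination of functions $g_v$ with $0\leq v\leq1$. In particular, $f_i(x)$ is a non-increasing function of $|x-\frac12|$. Therefore
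$$
(\cL_1-\cL_0)f_i(x)=\big(\cos\tfrac{\pi x}2-\sin\tfrac{\pi x}2\big)\Big(f_i\big(\tfrac{x+1}2\big)-f_i\big(\tfrac x2\big)\Big)\geq0,
$$
because both factors are non-negative for $x\leq\frac12$ and non-positive for $x\geq\frac12$. By induction, $\cL_{\gamma_{i-1}}\cdots\cL_{\gamma_0}1\leq f_i$. This proves the first claim.

For the second claim put
$$
\Psi(\xi)=2^{-m}\sum_\gamma|P_\gamma(\xi)|=\prod_{j=0}^{m-1}\big(|\cos\pi2^j\xi|+|\sin\pi2^j\xi|\big).
$$
The quotient $|P_\gamma|/\Psi$ has the form $\prod_jq_j(2^j\xi)$ with $q_j(x)+q_j(x+\frac12)=2$, so its integral is $1$. Jensen's inequality gives
$$\log_2\|P_\gamma\|_1\geq\int_0^1\frac{|P_\gamma|}{\Psi}\log_2\Psi\rmd\xi.$$
The average of the right-hand side over $\gamma$ is $\int_0^1\log_2\Psi\rmd\xi=\kappa_0m$.
\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

We first combine Lemma~\ref{lem:twosets}, Proposition~\ref{prop:main} and Lemma~\ref{lem:basic}(b). Fix $\eta=10^{-5}$ and $t\in\bN_0$, and take the corresponding $Q$ and $L_0$. Let $s\geq2$, let $T,b,L,S$ be as in Lemma~\ref{lem:twosets} with $L\geq L_0$, and suppose that $b=L$ or $T\leq t$. If a coordinate $\alpha$ of $\bsa$ satisfies \eqref{eqn:nonres}, then
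\begin{equation}\label{eqn:master}
\Delta(p^b)\geq\frac1{2^{s+3}A}\exp\Big(\frac L{256}-\frac T{32}-2\eta L\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $\mu=\log_pM$ and $R=e^{\mu/600}=M^{1/(600\log p)}$. Suppose that $M$ is large and that $\Delta(N)\leq R$ for all $N\leq M$. Let $m=2\lfloor0.495\mu\rfloor$. By Lemma~\ref{lem:basic}(a), $T=\lfloor\mu/400\rfloor$ is admissible up to $m$. We take $t=0$ and claim that some coordinate $\alpha$ satisfies
\begin{equation}\label{eqn:claim}
\|qp^j\alpha\|\geq e^{-\mu/500}\qquad\text{for all }1\leq q\leq Q,\ 0\leq j<m.
\end{equation}
Granting this, \eqref{eqn:master} with $b=L=m$ gives $\Delta(p^m)\geq\exp(0.00375\mu-0.002\mu)>R$, a contradiction. It remains to verify the claim in each case.

(a) If a coordinate is rational, then $\Delta(N)\gg N$ and there is nothing to prove. Otherwise \eqref{eqn:ridout} holds for some coordinate, by assumption or by Ridout's theorem, and it implies \eqref{eqn:claim}.

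(b) Let $\alpha$ be any coordinate, let $j<m$, and put $\ell=\lfloor2^{s+4}QR\rfloor+1$. Then $p^j\ell\leq M$. The indices $n<p^j\ell$ whose van der Corput coordinate lies in $[0,p^{-j})$ are the multiples of $p^j$. For $q\leq Q$, Lemma~\ref{lem:basic}(b) therefore gives
$$
\Big|\sum_{l=0}^{\ell-1}e(lqp^j\alpha)\Big|\leq2^{s+3}QR<\frac\ell2 .
$$
This forces $\|qp^j\alpha\|>1/(6\ell)\geq e^{-\mu/500}$.

(c) Put $r_1=\lceil5000\log p\rceil$ and $\zeta=e^{-0.0019\mu}$. We show that for each integer $1\leq g\leq Q!\,M$, fewer than $r_1$ coordinates satisfy $\|g\alpha_i\|\leq\zeta$. Suppose that $r_1$ coordinates do, and let $\ell=\lceil2^{r_1+1}R\rceil$. The points $z_g,z_{2g},\ldots,z_{\ell g}$ lie in a box of volume $(\ell\zeta)^{r_1}$ which restricts only these coordinates. Provided that $\ell g+1\leq M$, we obtain
$$
\ell\leq(\ell g+1)(\ell\zeta)^{r_1}+2^{r_1}R.
$$
This is impossible, because $(\ell\zeta)^{r_1}\ll M^{-1.1}$. So the assertion holds for all $g$ with $\ell g+1\leq M$, and only such $g$ will be used.

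Let $J=\lfloor\mu/(20000\log p)\rfloor$, and take $g=Q!\,p^{j'}$, where $j'$ runs over the multiples of $J$ in $[0,m+J]$. There are at most $20000\log p+2$ of these, and $\ell g\ll M^{0.995}$ for each of them. If $r\geq r_0(p):=r_1(20000\log p+2)$, some coordinate $\alpha$ satisfies $\|Q!\,p^{j'}\alpha\|>\zeta$ for all these $j'$. For $q\leq Q$ and $j<m$ it follows that
$$\|qp^j\alpha\|\geq\frac{\zeta}{Q!\,p^J}\geq e^{-\mu/500},$$
which is \eqref{eqn:claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lacunary}]
Let $\alpha$ be a coordinate of $\bsa$ and put $\beta=Q!\,\alpha$. We use \eqref{eqn:master} with $T=t$ and $A=e^{L/1000}$. For large $L$ its right-hand side exceeds $e^{L/1000}$. Fix $\rho>0$ and let $m$ be large. Since $\Delta(N)\ll_\eps N^\eps$, condition \eqref{eqn:nonres} must fail on every interval of integers in $[0,m)$ of even length $L\geq\rho m/3$. So every such interval contains a $j$ with $\|p^j\beta\|\leq Q!\,e^{-L/1000}$.

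Put $c=1/(7000\log p)$, and consider any interval in $[0,m)$ of length $L'\geq\rho m$. We apply the previous observation to an initial segment of even length between $L'/3$ and $L'/2$. This gives a $j$ in that segment with
$$
\|p^{j+i}\beta\|\leq p^{-cL'}\leq p^{-c\rho m}\qquad\text{for }0\leq i\leq cL'.
$$
Thus the interval contains a subinterval of relative length at least $c$ on which $\|p^j\beta\|\leq p^{-c\rho m}$.

Starting from $[0,m)$, remove such a subinterval from every current interval of length at least $\rho m$, and set the shorter intervals aside. After $i$ rounds there are at most $2^i$ pieces, and their total length is at most $((1-c)^i+2^i\rho)m$. Given $\delta>0$, we choose first $i$ and then $\rho$ to make this at most $\delta m$. Hence $\alpha$ is $p$-lacunary.

Finally, if $\|p^jq\alpha\|<p^{-2}$, then the digits of $q\alpha$ in positions $j+1$ and $j+2$ agree. So every $p$-lacunary number has a positive integer multiple whose digit changes have density zero. The number of words of length $m$ with at most $\delta m$ changes is $O(p^{\delta'm})$, where $\delta'\to0$ as $\delta\to0$. Countable stability of Hausdorff dimension now gives the last assertion.
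\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Formula \eqref{eqn:chi} is Proposition~\ref{prop:metric}. We have $\chi>0$ if $\tau>0$, and also if $s\geq2$ by Theorem~\ref{thm:general}(a). So let $s=1$, $\tau=0$ and $C_1=(c_{ij})$. Then some $T=o(m)$ is admissible up to $m$.

Suppose first that $C_1$ is asymptotically lower triangular, and let $W=W_{d,m}$. If $d>m-T$, then $F_W\leq p^T$. Otherwise $\dim W=m-d$, and $W$ contains the unit vectors with indices in
$$
I=\{d\leq j<m:c_{ij}=0\text{ for all }i<d\}.
$$
For every $\eps>0$, all but $o(m)$ of the indices $d/(1-\eps)\leq j<m$ belong to $I$. Hence $m-d-|I|=o(m)$, uniformly in $d$. Every coset of $W$ is a union of $p^{m-d-|I|}$ integer translates of the set of integers whose non-zero digits lie in $I$. Therefore
$$
F_W(\xi)\leq p^{o(m)}\prod_{j\in I}|D(p^j\xi)|.
$$
The set $I$ is a union of $J=o(m)$ intervals, of lengths $\ell_1,\ldots,\ell_J$, say. By Lemma~\ref{lem:L1}(a) the integral of the product is at most $\prod_i(c_1\ell_i)\leq(c_1m/J)^J=p^{o(m)}$. Thus $\Lambda_m=p^{o(m)}$ and $\chi=0$.

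Now suppose that $C_1$ is not asymptotically lower triangular. Then there are $\eps,\delta>0$ and infinitely many $m$ for which at least $\delta m$ columns $j\in[\delta m,m)$ have an entry $c_{ij}\neq0$ with $j-i>\eps\delta m$. Each of the intervals $(i,j]$ contains a multiple of $\lfloor\eps\delta m\rfloor$. By the pigeonhole principle there is an $a<m$ such that the block
$$
B''=(c_{ij})_{i<a,\ a\leq j<m}
$$
has at least $\delta'm$ non-zero columns, where $\delta'>0$ does not depend on $m$. Let $\varrho$ be the rank of $B''$, and put $B'=(c_{ij})_{i,j<a}$ and $W=W_{a,m}$.

A random vector in the row space of $B''$ is non-zero at a given non-zero column with probability at least $\frac12$. So some $\gamma=vB''\in\bF_p^{m-a}$ has at least $\delta'm/2$ non-zero entries. By Lemma~\ref{lem:L1}(b) we have $\|P_\gamma\|_1\geq p^{2cm}$ for large $m$, with a fixed $c>0$. We distinguish two cases.

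\emph{Case 1: $\varrho\leq cm$.} Write $n=n'+p^an''$ with $n'<p^a$ and $n''<p^{m-a}$. Let $f(\xi)$ be the sum of
$$e\big(v\cdot(B'n'+B''n'')/p+n\xi\big)$$
over all $n$ for which $B'n'+B''n''$ lies in the column space of $B''$. This is a combination of sums over at most $p^\varrho$ cosets of $W$, with coefficients of modulus $1$. Hence $|f|\leq p^\varrho F_W$. The condition of summation involves only $n'$, so $f(\xi)=R(\xi)P_\gamma(p^a\xi)$, where $R$ has frequencies in $[0,p^a)$ and constant term $1$. Lemma~\ref{lem:L1}(a) gives
$$\Lambda_m\geq p^{-\varrho}\|P_\gamma\|_1\geq p^{cm}.$$

\emph{Case 2: $\varrho>cm$.} Since $m-a\geq\delta'm\geq T$, we have $\dim W=m-a$. The vectors of $W$ which vanish on $[0,a)$ form the kernel of $B''$, so $W$ has rank $\varrho$ on $[0,a)$. Those which vanish on $[a,m)$ form $W_{a,a}$, so $W$ has rank at least $m-a-T$ on $[a,m)$. Consequently $W$ has information sets with $|I_1\setminus I_0|\geq\varrho-T\geq cm/2$. Let $\alpha_1$ satisfy \eqref{eqn:ridout}. We apply Proposition~\ref{prop:main} with $S=\{0,\ldots,m-1\}$, $t=0$, $\eta=c/1000$ and $A=e^{\eta m}$. Together with Lemma~\ref{lem:basic}(b) it gives $\Delta(p^m)\gg e^{cm/256}$.

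One of the two cases occurs for infinitely many $m$. In either event \eqref{eqn:chi} shows that $\chi>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
For a $(t,s)$-sequence we have $\tau=0$ (see \cite{Nie}), so only $\Lambda_m$ matters.

(a) By \eqref{eqn:sandwich}, Proposition~\ref{prop:binary} and \eqref{eqn:FM} we have $\Lambda_m\ll2^{\kappa m}$. If some row consists of ones, then $(1,\ldots,1)\in V_{\bsd,m}$ for a fixed $\bsd$, and \eqref{eqn:sandwich} gives $\Lambda_m\gg2^{\kappa m}$.

(b) The rows of $C_1$ are linearly independent, so the positions of their last non-zero entries are unbounded. Put $m_0=0$. For $\nu=1,2,\ldots$ choose a row $i_\nu$ of $C_1$ whose last non-zero entry is in a column $j_\nu\geq m_{\nu-1}$, and put $m_\nu=\nu(i_\nu+j_\nu+1)$. Let $U$ be the identity matrix, except that for each $\nu$ its row $j_\nu$ has ones in all columns $j_\nu\leq j<m_\nu$.

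The matrix $U$ is unit upper triangular and has finite rows. Hence the matrices $C_iU$ have finite rows and generate a $(t,s)$-sequence. Row $i_\nu$ of $C_1U$ has ones in all columns $j_\nu\leq j<m_\nu$. By \eqref{eqn:sandwich}, Lemma~\ref{lem:L1}(a) and \eqref{eqn:FM}, the new sequence satisfies
$$
\Lambda_{m_\nu}\gg2^{-i_\nu}\,2^{\kappa(m_\nu-j_\nu)}=2^{(\kappa-o(1))m_\nu}.
$$

(c) Put $R=\lceil1/\eps\rceil$, choose $\ell$ with $\log_2(c_1\ell)\leq\eps\ell$, and let $s\geq R2^\ell/\eps$. Let $m$ be a large multiple of $\ell$, and cut $\{0,\ldots,m-1\}$ into blocks of length $\ell$. Let $V_i$ be the span of the first $\lfloor m/R\rfloor$ truncated rows of $C_i$, and let $W_i=V_i^\perp$.

By \eqref{eqn:dim}, the intersection of any $R$ of the spaces $W_i$ has dimension at most $\max\{R,t\}$. Non-zero vectors supported on different blocks are linearly independent. Hence, apart from $O(1)$ blocks, every non-zero vector supported on a block lies in fewer than $R$ of the $W_i$. So there is an $i$ such that at most
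$$\frac{R2^\ell}{s}\cdot\frac m\ell+O(1)\leq\frac{\eps m}{\ell}+O(1)$$
blocks support a non-zero vector of $W_i$. On each of the other blocks, $V_i$ projects onto $\bF_2^\ell$.

Choose $\gamma\in V_i$ uniformly at random, and let $\gamma^{(1)},\gamma^{(2)},\ldots$ be its restrictions to the blocks. By Lemma~\ref{lem:L1}(a) we have
$$\|P_\gamma\|_1\geq\prod_l\frac{\|P_{\gamma^{(l)}}\|_1}{c_1\ell},$$
and each $\|P_{\gamma^{(l)}}\|_1$ is at least $1$. Proposition~\ref{prop:binary} now gives
$$
\bE\log_2\|P_\gamma\|_1\geq(1-\eps)\kappa_0m-\eps m-O(1).
$$
Since $|V_i|\leq2^{\eps m}$, we conclude from \eqref{eqn:sandwich} that $\chi\geq\kappa_0-3\eps$. Replacing $\eps$ by $\eps/3$ finishes the proof.
\end{proof}

\end{document}
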